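# A direct detection floor for the stable Higgs portal with vector dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Standard Model with a dark $U(1)$ broken by a complex scalar, whose gauge boson, of mass $M$, is the dark matter. We show analytically that a portal which makes the electroweak vacuum absolutely stable cannot be hidden from direct searches except by resonant annihilation. At leading order and for central Standard Model inputs, every non-resonant thermal point with $M\ge70$ GeV and no Landau pole below the Planck scale has $\sigma_{SI}>3.9\times10^{-47}\,{\rm cm}^2\,(M/{\rm TeV})$, which is above the LZ limit. The excess is at least a factor of two outside a window at $1.4$–$3.2$ TeV. A dark Higgs lighter than the observed one is excluded for any thermal history. An explicit example shows that the resonance survives.

## 1 Introduction

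For the measured top and Higgs masses, the quartic coupling of the Standard Model (SM) turns negative near $10^{11}$ GeV [1, 2]. The SM also lacks a dark matter (DM) candidate. A dark $U(1)_X$ broken by a complex scalar addresses both problems, since its gauge boson $Z'$ is stable and the portal coupling lifts the Higgs quartic [3, 4]. Duch, Grzadkowski and McGarrie [5] scanned this model and found points that are absolutely stable, are perturbative up to the Planck scale, have the observed abundance and pass the LUX limit. Some of these lie near a resonance, and others annihilate into pairs of dark Higgs bosons.

The limits have since improved by more than two orders of magnitude [6]. This alone does not remove the second type of point. Annihilation into dark Higgs pairs needs no mixing, so the scattering rate can be lowered at will [7, 8]. The latest analyses also treat the mixing angle as free. Ref. [9] shows that the dark Higgs resonance survives LZ. Ref. [10] adds two-loop perturbativity, finds resonant solutions up to 10 TeV, and leaves the non-resonant region open below about 1 TeV.

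In this paper we show that this freedom is lost once the portal has to stabilise the vacuum. The portal can do so through loops or through a tree-level shift of the quartic [11, 12], and the resulting limits on the mixing have been mapped numerically [4, 5, 13]. Closest in spirit is Ref. [14], where scans of classically scale invariant models gave stabilised regions within reach of direct detection. The obstacle to a general bound is that a large dark quartic can amplify a tiny portal during the running [2]. We control this effect with a function that decreases along the flow, so no scan is needed.

Let $M$ be the DM mass, $M_2$ the dark Higgs mass and $\alpha$ the mixing angle. We assume that

1. the potential is positive and the couplings are finite up to $M_{Pl}$;
2. the $Z'$ is all of the DM and is produced by standard freeze-out;
3. $\sin^2\alpha\le0.1$, $M\ge70$ GeV, and $M,M_2\le100$ TeV.

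We call a point *non-resonant* if $M_2\le1.6M$ or $M_2\ge3M$. Our main result is that every non-resonant point obeys
$$\sigma_{SI}>1.3\,\sigma_{\rm ref},\qquad \sigma_{\rm ref}\equiv3\times10^{-47}\,{\rm cm}^2\,\frac{M}{\rm TeV},\tag{1.1}$$
where $\sigma_{\rm ref}$ represents the LZ limit. Moreover $\sigma_{SI}>2\sigma_{\rm ref}$ unless
$$1.4\ {\rm TeV}<M<3.2\ {\rm TeV},\qquad 0.4<M_2/M<0.95,\tag{1.2}$$
and inside this window $\sigma_{SI}>8\times10^{-47}\,{\rm cm}^2$.

We work at leading order. This means tree-level masses and amplitudes, one-loop running of the new couplings around the precisely known SM trajectory, and annihilation amplitudes evaluated at threshold. Within this scheme the results are inequalities, and all numbers follow from closed formulae and published inputs.

Section 2 fixes the notation, and section 3 derives the consequences of stability and perturbativity. Section 4 combines them with the abundance and discusses the accuracy of the result. Section 5 is a summary, and the appendix bounds the annihilation rate.

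## 2 The vector dark matter model

The scalar $S$ has unit charge under $U(1)_X$, whose coupling is $g$. The symmetry $Z'_\mu\to-Z'_\mu$, $S\to S^*$ makes the $Z'$ stable. The potential is
$$V=-\mu_H^2|H|^2+\lambda_H|H|^4-\mu_S^2|S|^2+\lambda_S|S|^4+\kappa|S|^2|H|^2,\tag{2.1}$$
and positivity means
$$\lambda_H>0,\qquad\lambda_S>0,\qquad\kappa>-2\sqrt{\lambda_H\lambda_S}.\tag{2.2}$$

The vevs are $v=246.22$ GeV and $v_x=M/g$. With $s_\alpha=\sin\alpha$ and $c_\alpha=\cos\alpha$, the mass eigenstates are $h_1=c_\alpha\phi_H+s_\alpha\phi_S$, of mass $M_1=125.2$ GeV, and $h_2=-s_\alpha\phi_H+c_\alpha\phi_S$. Then
$$\delta\equiv\lambda_H-\frac{M_1^2}{2v^2}=\frac{s_\alpha^2(M_2^2-M_1^2)}{2v^2},\quad \lambda_S=\frac{s_\alpha^2M_1^2+c_\alpha^2M_2^2}{2v_x^2},\quad \kappa=\frac{s_\alpha c_\alpha(M_1^2-M_2^2)}{vv_x}.\tag{2.3}$$

We define
$$r=\frac{M_2^2}{M^2},\qquad r_1=\frac{M_1^2}{M^2},\qquad u=\frac{\lambda_S}{g^2},\qquad \omega=c_\alpha^2\Big(1-\frac{M_1^2}{M_2^2}\Big).$$
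For $M_2>M_1$, eq. (2.3) gives
$$\frac{\kappa^2}{4\lambda_S}=\delta\,\frac{c_\alpha^2(M_2^2-M_1^2)}{s_\alpha^2M_1^2+c_\alpha^2M_2^2}\le\delta,\qquad \frac{c_\alpha^2r}{2}\le u\le\frac r2.\tag{2.4}$$

The DM–nucleon cross section [4, 5] can be written in three equivalent ways,
$$\frac{\sigma_{SI}}{K}=\frac{\kappa^2M^2}{M_2^4}=\frac{g^2s_\alpha^2\omega^2}{c_\alpha^2v^2}=\frac{2g^2\delta\,\omega}{M_2^2},\qquad K=\frac{f_N^2m_N^4}{\pi M_1^4}\simeq3.7\times10^{-38}\,{\rm cm^2\,GeV^2}.\tag{2.5}$$
Here $f_N=0.308$ [15], and we have replaced the reduced mass by $m_N$, which is accurate to 3% for $M\ge70$ GeV. The last form shows that the shift $\delta$ which raises the Higgs quartic also sets the scattering rate.

## 3 Renormalisation group constraints

We match to the SM at $Q_0=\max(m_t,M_2)$ and neglect the threshold logarithm between $M$ and $Q_0$. We use $t=\ln(Q/Q_0)/16\pi^2$, and a prime denotes $d/dt$. The Planck scale lies at $t_P$, with $0.205\le t_P\le0.246$. The equations are
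$$\begin{aligned}
\lambda_H'&=24\lambda_H^2+A\lambda_H+B+\kappa^2, & (g^2)'&=\tfrac23g^4,\\
\lambda_S'&=20\lambda_S^2-12g^2\lambda_S+6g^4+2\kappa^2, & \kappa'&=\kappa\big(12\lambda_H+8\lambda_S+4\kappa+\tfrac12A-6g^2\big),
\end{aligned}\tag{3.1}$$
with $A=12y_t^2-9g_2^2-3g_Y^2$. The function $B=-6y_t^4+\dots$ collects the remaining SM terms, including higher loops. These equations agree with Ref. [10]. In the equations for $\lambda_S$ and $\kappa$ printed in Ref. [5], $g^2$ is replaced by $3g^2/2$, which does not match the normalisation $M=gv_x$.

We need three facts about the SM.

**(a) The critical trajectory.** For $m_t=172.4$ GeV and $\alpha_s=0.1180$, the SM quartic stays non-negative up to $M_{Pl}$ only if the Higgs mass is at least $127.97$ GeV (Table I of [2]). Let $\lambda_c(t)\ge0$ be the trajectory for this mass. It vanishes at some $t_c\le t_P$. Let $\lambda_{SM}(t)$ be the trajectory for the measured mass, so that $\lambda_H(0)=\lambda_{SM}(0)+\delta$.

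**(b) The deficit.** Since $\partial\lambda(m_t)/\partial M_1=0.00206/{\rm GeV}$ [1], the difference $\lambda_c-\lambda_{SM}$ is $0.0057$ at $m_t$. It grows at the relative rate $24(\lambda_c+\lambda_{SM})+A$. This rate is positive below 100 TeV. It exceeds 9 below 1 TeV, where $\lambda_{SM}>0.095$ and $y_t>0.845$. Hence $\lambda_c(0)-\lambda_{SM}(0)\ge\Delta$, with
$$\Delta=0.0057\quad(M_2\le1\ {\rm TeV}),\qquad\Delta=0.0063\quad(M_2>1\ {\rm TeV}).\tag{3.2}$$

**(c) The response.** The function $R_c(t)=\exp\int_0^t(48\lambda_c+A)$ measures how the SM quartic responds to its initial value. The fits of Ref. [1] give $0.0029/0.00206\simeq1.4$ for the response between $m_t$ and $M_{Pl}$. The critical trajectory lies at most about $0.015$ above the one used there, which raises this to at most $1.7$. Since $A\ge-1.3$ below $M_{Pl}$, intermediate values exceed the final one by at most a factor $e^{1.3t_P}<1.4$. We therefore take $R_c\le2.5$, so that $\int_0^{t_c}R_c\,dt\le0.62$.

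### 3.1 Stability of the vacuum

Put $\ell=\lambda_H-\lambda_c$ and
$$R(t)=\exp\int_0^t\big[24(\lambda_H+\lambda_c)+A\big],\qquad I(t)=\int_0^t\frac{\kappa^2}{R}.$$
Then $(\ell/R)'=\kappa^2/R$ and $\ell(0)\le\delta-\Delta$. Positivity at $t_c$ means $\ell(t_c)>0$, so a stable vacuum requires
$$\delta+I(t_c)>\Delta.\tag{3.3}$$
We now bound the loop term $I$.

The top Yukawa and electroweak couplings cancel in the running of $\kappa^2/R$:
$$\Big(\ln\frac{\kappa^2}{R}\Big)'=16\lambda_S-12g^2+8\kappa-24\lambda_c.\tag{3.4}$$
As long as $\delta+I\le\Delta$ we have $\lambda_H\le\lambda_c$, and therefore $R\le R_c$. The Cauchy–Schwarz inequality then gives $\int|\kappa|\le(0.62\,I)^{1/2}$. Dropping the last term of (3.4), which is never positive, we obtain
$$I(t)\le e^{8\sqrt{0.62\,I(t)}}\int_0^tk^2,\qquad k^2(t)\equiv\kappa^2(0)\exp\int_0^t(16\lambda_S-12g^2).\tag{3.5}$$

To bound $\int k^2$, note that
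$$u'=g^2P(u)+\frac{2\kappa^2}{g^2},\qquad P(u)=20u^2-\tfrac{38}3u+6>0.\tag{3.6}$$
Define
$$\Phi(u)=4u+\frac1{2u}+\frac1{6u^2}\quad(u\ge0.55),\qquad \Phi(u)=\Phi(0.55)\quad(u\le0.55).$$
This function is continuous and non-decreasing, and $\Phi\ge\max(3.66,\,4u)$. It also satisfies
$$P\,\frac{d\Phi}{du}-\Big(16u-\frac{38}3+\Phi\Big)\Phi\ \ge\ 0.\tag{3.7}$$
For $u<0.55$ this holds because $8.8-38/3+\Phi(0.55)<0$. For $u>0.55$ the left side equals
$$u^{-4}\Big(2u^4+2u^3+\tfrac{37}{12}u^2-\tfrac{13}6u-\tfrac1{36}\Big),$$
and the polynomial is positive at $0.55$ and increases from there.

Now consider $W=k^2/(g^2\Phi(u))$. By (3.6) and (3.7),
$$W'\le g^2W\Big(16u-\frac{38}3-\frac P\Phi\frac{d\Phi}{du}\Big)\le-g^2W\Phi=-k^2.$$
Since $W\ge0$, it follows that
$$\int_0^tk^2\le W(0)\le\frac{\kappa^2}{4\lambda_S}\,\min\Big(1,\frac{4u}{3.66}\Big).\tag{3.8}$$
From here on, couplings in such bounds are taken at $t=0$. The bound holds however close the flow comes to a Landau pole.

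For $M_2>M_1$ we can now show that stability requires
$$\boxed{\ \delta\ge\frac{\Delta}{1+\eta},\qquad\eta=\min(0.82\,r,\ 1.5).\ }\tag{3.9}$$
Suppose instead that $\delta<\Delta/(1+\eta)$. By (3.3), $I$ reaches the value $I_1=\eta\Delta/(1+\eta)$ before $t_c$, and $\delta+I<\Delta$ up to that point. Since $I_1\le0.6\times0.0063$, the exponential in (3.5) is below $1.5$. Eqs. (3.5), (3.8) and (2.4) then give $I_1\le\eta\delta<I_1$, a contradiction.

### 3.2 Absence of Landau poles

Eq. (3.6) shows that $u$ diverges no later than the time at which $\int g^2dt$ reaches
$$\tau(u)=\int_u^\infty\frac{d\tilde u}{P(\tilde u)}=\frac1\nu\Big[\frac\pi2-\arctan\frac{20u-19/3}{\nu}\Big],\qquad\nu=\frac{\sqrt{719}}3.$$
Since $\int_0^{t_P}g^2dt=-\frac32\ln(1-\frac23g^2t_P)$, finite couplings require
$$g^2\le g_{\max}^2=\frac{3}{2t_P}\Big(1-e^{-2\tau(u)/3}\Big).\tag{3.10}$$
In particular $g^2\le1.11$.

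We also need some crude limits. From $\lambda_S'\ge14\lambda_S^2+6(\lambda_S-g^2)^2$ we get $\lambda_S\le1/(14t_P)<0.35$. If $\lambda_H\ge\frac12$, then $12y_t^2\lambda_H\ge6y_t^4$ and $\lambda_H'\ge24\lambda_H^2-4.5\lambda_H\ge15\lambda_H^2$, which gives a pole before $t=2/15<t_P$. Hence $\lambda_H<\frac12$. The mass matrix is positive only if $\kappa^2<4\lambda_H\lambda_S$, and (2.4) gives $g^2r\le0.78$ for $M_2>M_1$. Altogether,
$$\kappa^2<0.7,\qquad g^2\sqrt r\le0.94.\tag{3.11}$$

Finally we treat $M_2\le M_1$, where $\delta\le0$ and the loop term must supply the whole deficit. The variable $z=\lambda_S-g^2/3$ is larger than $-g^2/3$ and obeys
$$z'\ge20z^2+\tfrac43g^2z+4g^4\ge20z^2.$$
Therefore $z\le1/[20(t_P-t)]$. Since $16\lambda_S-12g^2\le16z$, we find $k^2\le\kappa^2(1-t/t_P)^{-4/5}$ and $\int k^2\le5t_P\kappa^2$. Applying (3.5) at the time when $I=\Delta$ gives $\Delta\le1.61\times1.23\,\kappa^2$, so
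$$\kappa^2\ge2.8\times10^{-3}\qquad(M_2\le M_1).\tag{3.12}$$

## 4 Constraints on the parameter space

### 4.1 Experimental input

The Higgs signal strength $1.05\pm0.06$ [16] motivates our assumption $s_\alpha^2\le0.1$. For $M_2>M_1$, eq. (3.9) gives $\delta\ge0.4\Delta$, and hence
$$M_2^2-M_1^2\ge2760\ {\rm GeV}^2,\qquad\omega\ge0.9\,(1-M_1^2/M_2^2).\tag{4.1}$$

Above about 100 GeV the LZ limit [6] grows linearly with the mass, and $\sigma_{\rm ref}$ is our approximate reading of the published curve. Near 70 GeV the curve lies between $\sigma_{\rm ref}$ and $2\sigma_{\rm ref}$. The inequalities below refer to $\sigma_{\rm ref}$ as defined in (1.1), so they do not depend on this reading.

### 4.2 Relic abundance

The observed abundance requires an effective annihilation cross section close to $2.2\times10^{-26}\,{\rm cm^3/s}$ [17]. We adopt the slightly lower value $\sigma_0=1.8\times10^{-9}\,{\rm GeV}^{-2}=2.1\times10^{-26}\,{\rm cm^3/s}$.

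In the appendix we show that a non-resonant point with $M_2>M_1$ has $\langle\sigma v\rangle/\sigma_0\le\epsilon_2+\epsilon_1+\epsilon_P$, where
$$\epsilon_2=\frac{F(r)\,g^4}{\sigma_0M^2},\qquad\epsilon_1=\frac{C\,s_\alpha^2g^4}{\sigma_0M^2},\qquad\epsilon_P=\frac{6.2\,\kappa^2\chi}{48\pi\sigma_0M^2(4-r)^2},\qquad\chi=\Big(1-\frac{r_1}4\Big)^{-2}.\tag{4.2}$$
The first term describes gauge-driven annihilation into $h_2h_2$, and the second into $h_1h_1$ and $h_1h_2$. The third collects all annihilation through the portal. In general $C=1.3$, and $C=0.5$ suffices if $r\le1.2$ and $M_2>1$ TeV.

The function $F$ is given in (A.5) and tabulated below. It decreases from $F(0)=0.0248$ and satisfies $F\,(1+\eta)^2\le0.032$. The abundance condition is
$$\epsilon_2+\epsilon_1+\epsilon_P\ge1.\tag{4.3}$$

### 4.3 The direct detection floor

#### 4.3.1 Dark Higgs below the observed Higgs

For $M_2\le M_1$, eqs. (2.5) and (3.12) give
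$$\sigma_{SI}\ge4\times10^{-49}\,{\rm cm}^2\,(M/{\rm GeV})^2.\tag{4.4}$$
This exceeds $900\,\sigma_{\rm ref}$ for $M\ge70$ GeV. We used neither the abundance nor the absence of a resonance, so the exclusion holds for any thermal history in which the $Z'$ is the DM. The cancellation of $\sigma_{SI}$ for degenerate scalars [4] offers no escape, because it requires $\kappa\to0$.

From now on $M_2>M_1$. We write $m=M/{\rm TeV}$ and $m_2=M_2/{\rm TeV}$. We consider a non-resonant point with $\sigma_{SI}\le2\sigma_{\rm ref}$, that is
$$\sigma_{SI}/K\le0.901\,m\,\sigma_0.\tag{4.5}$$
The first form of (2.5) then gives
$$\epsilon_P\le0.038\,m\,\chi\,\frac{r^2}{(4-r)^2}.\tag{4.6}$$
Off resonance $r^2/(4-r)^2\le3.24$, so $\epsilon_P\le0.22$ for $70\le M/{\rm GeV}\le200$. For larger $M$ we have $\chi\le1.23$.

#### 4.3.2 Dark Higgs below 1 TeV

Off resonance $r^{3/2}/(4-r)^2\le1.98$. For $M\ge200$ GeV, eq. (4.6) therefore gives $\epsilon_P\le0.1\,m_2$. Thus $\epsilon_P\le0.22$ for all $M$.

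The other two forms of (2.5), together with (3.9), give
$$g^2s_\alpha^2\le\frac{v^2}{\omega^2}\frac{\sigma_{SI}}K,\qquad g^2\le\frac{(1+\eta)M_2^2}{2\Delta\,\omega}\frac{\sigma_{SI}}K.\tag{4.7}$$
When these are inserted in (4.2), the DM mass drops out:
$$\epsilon_1+\epsilon_2\le\frac{0.026\,m_2^2}{\omega^3}+\frac{0.36\,m_2^4}{\omega^2}.\tag{4.8}$$
With $\omega$ replaced by its lower bound (4.1), the right side is convex in $M_2^2$. It is below $0.21$ at the smallest allowed $M_2$ and below $0.50$ at 1 TeV. The sum in (4.3) is then at most $0.72$, so no such point exists.

#### 4.3.3 Dark Higgs above 1 TeV

Here $\omega\ge0.885$. Eq. (3.11) implies $g^2/m\le0.94$. With the first inequality in (4.7), this gives
$$\epsilon_1\le0.091\,g^2/m<0.09,\qquad\epsilon_2\le491\,F.$$
The limit $\kappa^2<0.7$ gives $\epsilon_P\le16\chi/[m^2(4-r)^2]$. Multiplying this by the square of (4.6) eliminates $m$:
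$$\epsilon_P\le0.29\,\chi\,\frac{r^{4/3}}{(4-r)^2}.\tag{4.9}$$
So $\epsilon_P\le0.61$ at every non-resonant point, where we use the bound $0.22$ for $M\le200$ GeV.

If $r\ge1.2$, then $F<2.4\times10^{-4}$ and $\epsilon_2<0.12$. The sum in (4.3) is below $0.82$, so this case is also excluded.

It remains to treat $r<1.2$. Now $\chi\le1.01$ and $\epsilon_P\le0.05$, so $\epsilon_2\ge0.86$ and $g^2\ge0.249\,m$. This has two consequences:

- Eq. (4.7) gives $s_\alpha^2\le5.1\times10^{-4}$. Hence $\omega\ge0.98$, and $u=r/2$ to within $0.1\%$.
- Eq. (3.11) gives $M_2\le3.8$ TeV, and hence $t_P\ge0.226$.

Using $C=0.5$, we can rewrite (4.3) as
$$g^2\ge M\sqrt{\frac{\sigma_0}{\mathcal F}},\qquad\mathcal F(r)=\frac{F(r)+2.6\times10^{-4}}{1-0.3\,r^{4/3}/(4-r)^2}.\tag{4.10}$$
Together with (3.10), this bounds the mass:
$$M\le M_{\max}(r)=g_{\max}^2\sqrt{\mathcal F/\sigma_0}.\tag{4.11}$$
With $t_P=0.226$ this gives $M_2<2$ TeV for every $r$, so we may use $t_P\ge0.230$.

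Finally we insert (3.9) and (4.10) in the last form of (2.5):
$$\boxed{\ \sigma_{SI}\ge\sigma_{\min}(r)\,\frac{M_{\max}}{M},\qquad\sigma_{\min}(r)=\frac{2K\Delta\,\omega\,g_{\max}^2}{r\,(1+\eta)\,M_{\max}^2}.\ }\tag{4.12}$$
Equivalently, $\sigma_{SI}/\sigma_{\rm ref}\ge Z(r)\,(M_{\max}/M)^2$, where $Z=\sigma_{\min}/\sigma_{\rm ref}(M_{\max})$. For $\Delta=0.0063$, $\omega=0.98$ and $t_P=0.230$ the values are as follows.

| $r$ | $F$ | $g^2_{\max}$ | $M_{\max}$ [TeV] | $\sigma_{\min}$ [$10^{-47}$ cm²] | $Z$ |
|---|---|---|---|---|---|
| 0.1 | 0.0228 | 0.949 | 3.40 | 34.7 | 3.40 |
| 0.2 | 0.0209 | 0.913 | 3.14 | 18.2 | 1.94 |
| 0.3 | 0.0191 | 0.873 | 2.87 | 13.0 | 1.50 |
| 0.4 | 0.0174 | 0.830 | 2.61 | 10.5 | 1.34 |
| 0.5 | 0.0157 | 0.785 | 2.35 | 9.2 | 1.31 |
| 0.6 | 0.0141 | 0.737 | 2.09 | 8.6 | 1.37 |
| 0.7 | 0.0125 | 0.689 | 1.85 | 8.3 | 1.50 |
| 0.8 | 0.0109 | 0.641 | 1.61 | 8.5 | 1.77 |
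| 0.9 | 0.0088 | 0.594 | 1.35 | 9.5 | 2.33 |
| 1.0 | 0.0051 | 0.550 | 0.97 | 14.7 | 5.06 |

As $r\to0$, $Z$ grows like $1/r$. For $r\ge1$, eq. (4.11) contradicts $M_2>1$ TeV. The minimum of $Z$ is $1.31$, which establishes (1.1).

Our assumption $\sigma_{SI}\le2\sigma_{\rm ref}$ requires $Z\le2$ and $M_{\max}\sqrt{Z/2}\le M\le M_{\max}$. This confines the point to $0.19<r<0.86$ and to the window (1.2), where $\sigma_{SI}>8\times10^{-47}\,{\rm cm}^2$.

Ref. [10] reports that the abundance and perturbativity alone exclude non-resonant masses above about 1 TeV. We do not reproduce this. At $M=1$ TeV and $r\le0.5$, eq. (A.5) gives the observed abundance for $g<0.6$, well below $g_{\max}$. We have not relied on that exclusion. If it holds, it removes the window (1.2) and strengthens our conclusion.

### 4.4 The resonance

Resonant solutions are known [5, 9, 10]. We check that one of them meets all our assumptions, so that the restriction to non-resonant points cannot be dropped. Take
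$$M=800\ {\rm GeV},\qquad\kappa=0.05,\qquad\lambda_S=0.04,\qquad3.6\le r\le3.95.$$
Then $\delta=0.0157$, $s_\alpha^2<10^{-3}$, $g^2<0.023$ and $\sigma_{SI}<0.5\,\sigma_{\rm ref}$.

*Stability.* By facts (b) and (c), $0<\ell(0)<0.0095$. Hence $\lambda_H>\lambda_c\ge0$ at all scales. The couplings $\kappa$ and $\lambda_S$ stay positive, so (2.2) holds.

*Perturbativity.* Suppose that $\lambda_S\le0.1$, $\kappa\le0.15$ and $\ell\le0.05$ up to some $t\le t_P<0.235$. Then $R<3.4$, and (3.4) gives $\kappa^2/R<0.0049$. It follows that $\kappa<0.13$ and $\ell<0.04$. Also $\lambda_S'<0.25$, so $\lambda_S<0.099$. None of the three assumed limits is reached, so they hold up to $M_{Pl}$.

*Abundance.* The gauge-driven channels are negligible, and the portal rate is $4.1\,U$, with $U$ defined in (A.2). At $r=3.6$ this is below $0.4\,\sigma_0$. Thermal motion replaces $4-r$ by $4-r+4e$, with $\langle e\rangle\le0.0375$ (section A.1). At $r=3.95$ the $h_2$ width is still negligible, and convexity gives $\langle(4-r+4e)^{-2}\rangle\ge25$, so the rate exceeds $1.4\,\sigma_0$. Some intermediate $r$ therefore gives the observed abundance.

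### 4.5 Accuracy of the bound

The largest uncertainty is the top mass. The floor (4.12) is proportional to $\Delta$, which vanishes at $m_t=171.04$ GeV, where the SM is stable by itself [2]. Interpolating linearly, $Z>1$ holds for $m_t\gtrsim172.1$ GeV. The measured values are $172.4\pm0.7$ GeV from cross sections and $172.57\pm0.29$ GeV from direct reconstruction [2].

We have not included two-loop running of the dark couplings, loop corrections to $\sigma_{SI}$ [19], or Sommerfeld enhancement. The last is controlled by $g^2M/(4\pi M_2)$, which is about $0.1$ in the window (1.2). We expect these effects, together with the nuclear and halo uncertainties, to be comparable to the 30% margin in (1.1). The exclusion of the window should therefore be read as a leading-order statement. Outside it the margin is at least a factor of two.

Sommerfeld resonances need $g^2M/(4\pi M_2)\gtrsim1$. By (4.7) and (3.10), this requires $M$ of order 10 TeV or more. Such points lie outside a tree-level treatment.

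## 5 Summary

We have derived a lower bound on direct detection in the Abelian vector DM model from the requirement that its portal stabilise the electroweak vacuum. The central step is (3.9). Loop effects can replace only a bounded fraction of the tree-level shift of the Higgs quartic, even next to a Landau pole, and the same shift fixes $\sigma_{SI}$.

Freeze-out then bounds the gauge coupling from below, and perturbativity bounds the mass from above. At leading order and for central inputs, the whole non-resonant region lies above the LZ limit. This includes the sub-TeV region of annihilation into dark Higgs pairs, which was allowed in Refs. [5, 8] and left open in Ref. [10]. The closest approach is at $M\simeq2.3$ TeV and $M_2\simeq1.7$ TeV, where a modest gain in sensitivity would take the exclusion beyond the higher-order uncertainty.

A stable portal with thermal vector DM therefore needs $M_2>M_1$, together with either $1.6<M_2/M<3$ or $M<70$ GeV. The first range contains viable points. The second contains the $h_1$ resonance and is not covered by our analysis.

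## A Bounds on the annihilation rate

### A.1 Thermal average

Following Ref. [18], we evaluate amplitudes at threshold, average the phase space, and drop corrections of relative order $1/x_f$. Here $x=M/T$, and $x_f\ge20$ at freeze-out. The abundance depends on $x_f\int_{x_f}^\infty dx\,x^{-2}\langle\sigma v\rangle$.

Let $e=p^2/M^2$, where $p$ is the centre-of-mass momentum. Its distribution is proportional to $\sqrt e\,\exp(-xe)$, so its mean after the $x$ integration is $3/(4x_f)\le0.0375$.

For the $h_2h_2$ final state the phase space factor is $\sqrt{1-r+e}$. If $r>1$ we first shift $e\to e+r-1$. In both cases, concavity of the square root bounds the average by
$$\bar\beta(r)=\sqrt{|1-r|+0.0375}\ \exp[-20\max(r-1,0)].\tag{A.1}$$
For $M_2\ge3M$ the thermal tail of the $h_2$ pole is suppressed by at least $e^{-20}$, and we neglect it.

### A.2 Vertices and amplitudes

Write $\phi_S=\sum a_ih_i$ and $\phi_H=\sum b_ih_i$, with $a=(s_\alpha,c_\alpha)$ and $b=(c_\alpha,-s_\alpha)$. The $Z'Z'h_i$ and $Z'Z'h_ih_j$ couplings are $2gMa_i$ and $2g^2a_ia_j$. The cubic scalar coupling is
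$$V_{ijk}=(M_i^2+M_j^2+M_k^2)\Big(\frac{b_ib_jb_k}{v}+\frac{a_ia_ja_k}{v_x}\Big).$$

Annihilation into SM gauge bosons and fermions proceeds through the propagator $\sum_ka_kb_k/(4M^2-M_k^2)$. It gives
$$\sigma v=N_{SM}\,U,\qquad U=\frac{\kappa^2\chi}{48\pi M^2(4-r)^2},\tag{A.2}$$
where $N_{SM}$ is the width of a SM Higgs of mass $2M$ in units of $(2M)^3/(32\pi v^2)$. The $WW$, $ZZ$ and $t\bar t$ channels contribute at most $2$, $1$ and $0.56$, so $N_{SM}\le3.6$.

For the final state $h_ih_j$, let $r_2=r$ and define
$$\rho=\frac{r_i+r_j}2,\qquad\beta^2=1-\rho+\frac{(r_i-r_j)^2}{16}\le\Big(1-\frac\rho2\Big)^2,\qquad d=\frac{s_\alpha^2}{4-r_1}+\frac{c_\alpha^2}{4-r}.$$
We add the contact, $s$-, $t$- and $u$-channel graphs, using $\sum a_kb_k=0$. The amplitudes for polarisations transverse and parallel to the outgoing momentum are
$$\mathcal A_{T,L}=a_ia_jg^2D_{T,L}+b_ib_j\frac{2\kappa(4+2\rho)}{(4-r_1)(4-r)},\tag{A.3}$$
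$$D_T=2(4+2\rho)\,d-\frac8{2-\rho},\qquad D_L=D_T-\frac{8\beta^2}{2-\rho}.\tag{A.4}$$
The rate, summed over ordered pairs $(i,j)$, is
$$\sigma v=\sum_{i,j}\frac{\beta\,(2\mathcal A_T^2+\mathcal A_L^2)}{576\pi M^2}.$$

### A.3 Cross section bounds

We separate the gauge and portal terms of (A.3) using $(X+Y)^2\le(1+\xi)X^2+(1+1/\xi)Y^2$. We choose $\xi=s_\alpha^2$ for $h_2h_2$ and $\xi=1$ for the other channels.

*Portal terms.* Each channel contributes $b_i^2b_j^2(1+\rho/2)^2\beta\,U$. The factor $(1+\rho/2)^2\beta$ is at most $32/27$, or $1.24$ after thermal averaging. The weights add up to $2(1-s_\alpha^4)+s_\alpha^4+s_\alpha^2\le2.09$. Together with (A.2), the total is at most $6.2\,U$.

*Gauge term for $h_2h_2$.* At zero mixing and $r\le1$,
$$|D_T|=\frac{4(r^2-2r+4)}{(4-r)(2-r)}\ge2,\qquad|D_L|=\frac{12(2-r)}{4-r}\ge4.$$
Mixing changes each by at most $s_\alpha^2\,r(2+r)/(4-r)\le s_\alpha^2$. Since $c_\alpha^4(1+s_\alpha^2)(1+s_\alpha^2/2)^2\le1$, the contribution is at most $Fg^4/M^2$, with
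$$F(r)=\frac{\bar\beta(r)}{36\pi}\,\frac{2(r^2-2r+4)^2+9(2-r)^4}{(4-r)^2(2-r)^2}.\tag{A.5}$$
For $r>1$ the last fraction is evaluated at $r=1$. Without thermal averaging, (A.5) reproduces eq. (9) of Ref. [8], whose gauge coupling is $2g$.

*Gauge terms for $h_1h_1$ and $h_1h_2$.* There are two non-resonant cases.

- If $r\le2.56$, an open channel has $\rho\le1.36$ and $0<d<0.70$. The positive term of (A.4) is below $9.5$, and the negative terms add up to at most $8/(2-\rho)+2(2-\rho)<13.8$.
- If $r\ge9$, only $h_1h_1$ can be open. Then $|d|\le0.2$ and $|D_{T,L}|\le10.4$.

So $|D_{T,L}|\le14$ in both cases. The weights add up to $2(1-c_\alpha^4)\le4s_\alpha^2$, which gives $C=4\times3\times14^2/(576\pi)\le1.3$.

If $r\le1.2$ and $M_2>1$ TeV, then $\rho\le0.61$ and $|D_{T,L}|\le8.6$, which gives $C=0.5$. This completes the derivation of (4.2).
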